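\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\GB}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\order}{\mathcal O}
\newcommand{\sa}{\mathsf a}

\title{\bfseries Heavy Moduli, Gauss--Bonnet Thresholds,\\ and Sharp Bounds on Starobinsky Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the matching problem for Starobinsky inflation with stabilized moduli coupled to the Gauss--Bonnet term. For any number of moduli, and to all orders in the threshold coupling, we express the plateau deformation $\kappa_G$ in closed form through the functions in the action, and obtain its relation to $n_s$, $r$ and the running $\alpha_s$. A threshold that displaces a modulus also increases its inertia. At a given physical mass $m$, the response therefore obeys bounds that do not involve the coupling. When the moduli enter the potential through their own energy and through the scalaron mass, we determine the attainable range of $\kappa_G$ and construct models that fill it. For moduli that interact with the scalaron only through gravity, the range is $-18H^2/m^2\le\kappa_G\le6H^2/m^2$. In this class, the proposed target $\kappa_G\simeq7$--$17$ cannot be reached by heavy moduli whose coupling to the scalaron mass has gravitational strength, whatever the threshold function. We also show that the proposed attractor map at fixed e-fold number omits a logarithm, which reverses the sign of the tilt shift at large $N$.
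\end{abstract}

\tableofcontents

\section{Introduction}

The $R+R^2$ model \cite{Starobinsky} predicts
\begin{equation}
n_s\simeq1-\frac2N,\qquad r\simeq\frac{12}{N^2},
\end{equation}
for a mode that leaves the horizon $N$ e-folds before inflation ends. Combinations of ACT, Planck and BAO data prefer a somewhat larger tilt, $n_s=0.9743\pm0.0034$ \cite{ACT}. The tension is modest, but it has renewed interest in ultraviolet corrections to the plateau.

The Gauss--Bonnet term is one candidate. Coupled directly to the inflaton, it can fit the larger tilt \cite{Yogesh,Zhu}. In string compactifications its coefficient is a threshold function $f(\psi)$ of the moduli \cite{AGN}, which have to be stabilized. Guleryuz \cite{Guleryuz} proposed that a heavy modulus with such a threshold deforms the plateau by a parameter $\kappa_G$, with
\begin{equation}
\Delta n_s\simeq\frac{2\kappa_G}{N^2},\qquad r\simeq\frac{12}{N^2}\Big(1-\frac{\kappa_G}{N}\Big),
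\label{oldmap}
\end{equation}
and identified $\kappa_G\simeq7$--$17$ as the interesting range. That work does not compute $\kappa_G$ from the action, and it leaves open whether the range can be attained.

Several relevant tools are available. Koh \cite{Koh} derived the multi-field quadratic action and gave the tilt with a heavy mode to first order in the coupling. Anguelova and Paban \cite{AP} studied rapid-turn backgrounds with an unsuppressed transverse Gauss--Bonnet force. The de Sitter solutions and their stability are governed by an effective potential \cite{PSTV}, and the scalar mass in pure Gauss--Bonnet $F(\GB)$ gravity was found in \cite{DT}. Curvature-quartic terms motivated by a stabilized dilaton were studied in \cite{KPV}, and heavy-field backreaction without a threshold in \cite{DHSW}. To our knowledge, no bound on the deformation that is uniform in the threshold coupling has been given.

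Here we compute $\kappa_G$ and find its range. For an arbitrary scalaron--moduli potential with a stable plateau, we derive
\begin{equation}
n_s=1-\sqrt{\frac r3}+\Big(\kappa_G-\frac73\Big)\frac{r}{12}+\order(r^{3/2}),
\label{introns}
\end{equation}
with $\kappa_G$ given in closed form by \eqref{kappa}. We then consider $U=h(\psi)V(\varphi)+w(\psi)$, where $V$ is the Starobinsky potential. If the lightest physical modulus satisfies $H^2/m^2\le\mu$ and $|\nabla\ln h|\le L$, then
\begin{equation}
-9\mu L^2-\frac{153}{8}\mu\;\le\;\kappa_G\;\le\;\frac92\mu L^2+\frac{57}{8}\mu
\label{introbound}
\end{equation}
for every threshold function and any number of moduli. The terms proportional to $L^2$ are already attainable with constant $f$. Thus no threshold, however large, widens the range by more than $\order(H^2/m^2)$. The optimal endpoints are given in \eqref{sharp}.

Section~\ref{sec:valley} identifies the physical masses and proves the inequality behind these bounds. Section~\ref{sec:match} derives the observables and corrects \eqref{oldmap}. Section~\ref{sec:range} determines the attainable range, Section~\ref{sec:pheno} applies it to the proposed benchmarks, and Section~\ref{sec:concl} concludes. The appendices contain the quadratic action and the models that establish sharpness.

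\section{Threshold action and stabilized valleys}
\label{sec:valley}

This section states the assumptions and shows that the response of the moduli saturates at large threshold coupling.

\subsection{Action and valley equation}

We set $M_{\rm Pl}=1$ and extend the action of \cite{Guleryuz} to $n$ moduli with a positive field-space metric:
\begin{equation}
S=\int\dd^4x\sqrt{-g}\Big[\frac12R-\frac12(\partial\varphi)^2-\frac12G_{ij}(\psi)\,\partial\psi^i\!\cdot\partial\psi^j-U(\varphi,\psi)-f(\psi)\GB\Big].
\label{action}
\end{equation}
Commas and semicolons denote partial and covariant field derivatives, and norms are taken with $G_{ij}$. On a flat FLRW background with scale factor $\sa(t)$,
\begin{align}
3H^2&=\tfrac12\dot\varphi^2+\tfrac12|\dot\psi|^2+U+24H^3\dot f,\label{fried}\\
-2\dot H(1-8H\dot f)&=\dot\varphi^2+|\dot\psi|^2-8H^2(\ddot f-H\dot f),\label{ray}\\
0&=\ddot\varphi+3H\dot\varphi+U_{,\varphi},\label{phieq}\\
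0&=D_t\dot\psi_i+3H\dot\psi_i+U_{,i}+24H^2(H^2+\dot H)f_{,i}.\label{psieq}
\end{align}
If $\varphi$ is held fixed, the remaining equations have exact de Sitter solutions with
\begin{equation}
3H^2=U,\qquad U_{,i}+Ug_i=0,\qquad g_i\equiv8H^2f_{,i}=\tfrac83Uf_{,i}.
\label{valley}
\end{equation}
We call the curve $\psi_0(\varphi)$ of such solutions the valley. Its points are critical points in $\psi$ of the effective potential $-1/U+\frac83f$ of \cite{PSTV}. The Hessian of that potential, multiplied by $U^2$, is
\begin{equation}
\M_{ij}=U_{;ij}+\tfrac83U^2f_{;ij}-2Ug_ig_j .
\label{Mdef}
\end{equation}

Let $x=e^{-a\varphi}$ with $a=\sqrt{2/3}$. We assume throughout that:
\begin{enumerate}
\item[(i)] $G$, $f$ and $U$ are smooth in $(x,\psi)$ up to $x=0$;
\item[(ii)] at $x=0$, \eqref{valley} has a solution with $U>0$, $U_{,x}<0$ and $\M$ positive definite.
\end{enumerate}
The implicit function theorem then gives a smooth valley $\psi_0=\psi_\infty+\order(x)$, which is the aligned bounded trajectory of \cite{Guleryuz}. We make no assumption about the size of $g$.

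The direct coupling of the moduli to the scalaron is measured by $\ell_i\equiv U_{,\varphi i}/U_{,\varphi}$. Differentiating $U_{,i}+\frac83U^2f_{,i}=0$ along the valley, and using $U_{,j}=-Ug_j$, gives
\begin{equation}
\frac{\dd\psi_0}{\dd\varphi}=-U_{,\varphi}\,\M^{-1}(\ell+2g).
\label{slope}
\end{equation}
The response of the moduli will enter the observables only through
\begin{equation}
B_c\equiv U\,(\ell+cg)^T\M^{-1}(\ell+2g),\qquad
\nu\equiv1+U\,g^T\M^{-1}(\ell+2g),
\label{Bdef}
\end{equation}
where $c$ is a number. Note that $B_c=B_0+c(\nu-1)$.

\subsection{Physical masses}

The moduli mix with the metric. After the constraints are solved (Appendix~\ref{app:quad}), their fluctuations $Q^i$ about the solution \eqref{valley} have the Lagrangian
\begin{equation}
\mathcal L_2=\frac{\sa^3}{2}\Big[Z_{ij}\Big(\dot Q^i\dot Q^j-\frac{\nabla Q^i\!\cdot\!\nabla Q^j}{\sa^2}\Big)-\M_{ij}Q^iQ^j\Big],
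\qquad Z_{ij}=G_{ij}+\frac32g_ig_j .
\label{L2}
\end{equation}
The physical squared masses are the eigenvalues of $Z^{-1}\M$. We denote the smallest by $m^2$.

For one canonical modulus, put $m_{\rm eff}^2=U_{,\psi\psi}+24H^4f_{,\psi\psi}$, which is the mass parameter used in \cite{Guleryuz}. Then
\begin{equation}
m^2=\frac{m_{\rm eff}^2-6H^2g^2}{1+\frac32g^2}.
\end{equation}
The two masses agree at weak coupling, but a large $m_{\rm eff}$ does not guarantee a heavy mode when $g$ is large. For $g\to\infty$ we recover the result $m^2=H^2[(96H^6F'')^{-1}-4]$ of $F(\GB)$ gravity \cite{DT}, with $F''=f_{,\psi}^2/m_{\rm eff}^2$.

\subsection{A coupling-independent response bound}

Choose an orthonormal frame in moduli space. Define an $(n+1)\times n$ matrix and a family of vectors by
\begin{equation}
E=\begin{pmatrix}\mathbf 1\\ \sqrt{3/2}\;g^T\end{pmatrix},\qquad
v_c=\begin{pmatrix}\ell\\ \sqrt{2/3}\;c\end{pmatrix},
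\qquad\text{so that}\qquad E^TE=Z,\quad E^Tv_c=\ell+cg .
\end{equation}
The symmetric matrix $T=m^2E\M^{-1}E^T$ has the same nonzero eigenvalues as $m^2\M^{-1}Z$. Hence $0\le T\le1$, and
\begin{equation}
B_c=\frac{3H^2}{m^2}\,v_c^TTv_2 .
\label{BT}
\end{equation}
All dependence on the threshold now sits in $T$. Since $\|2T-1\|\le1$, any two vectors satisfy
\begin{equation}
|2u^TTv-u\cdot v|\le|u||v| .
\label{CS}
\end{equation}
Thus, for $c>0$, the number $v_c^TTv_2$ lies between $\Lambda_c^-(|\ell|)$ and $\Lambda_c^+(|\ell|)$, where
\begin{equation}
\Lambda_c^\pm(L)=\frac12\left[L^2+\frac{4c}{3}\pm\sqrt{\Big(L^2+\frac{2c^2}{3}\Big)\Big(L^2+\frac83\Big)}\,\right].
\label{Lambda}
\end{equation}
The function $\Lambda_c^+$ is positive and increasing, and $\Lambda_c^+/L^2$ decreases to $1$. Because $\Lambda_c^+\Lambda_c^-=-(2-c)^2L^2/6$, the function $\Lambda_c^-$ is nonpositive and nonincreasing. Using also $\Lambda_c^++\Lambda_c^-=L^2+4c/3$, we find
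\begin{equation}
\Lambda_c^-\ge-\frac{(2-c)^2}{6},\qquad \Lambda_c^+\le L^2+\frac{(2+c)^2}{6}.
\label{Lsimple}
\end{equation}
To bound $\nu$, apply \eqref{CS} to $v_2$ and $u=(0,\sqrt{2/3})$, for which $E^Tu=g$. We conclude that wherever $H^2/m^2\le\mu$ and $|\ell|\le L$,
\begin{equation}
\boxed{\;3\mu\Lambda_c^-(L)\le B_c\le3\mu\Lambda_c^+(L),\qquad
|\nu-1|\le\mu\Big(2+\sqrt{4+\tfrac32L^2}\Big).\;}
\label{response}
\end{equation}
The force exerted by the threshold grows like $g$, but the inertia grows like $g^2$, so the canonically normalized force stays bounded. The same mechanism limits the scalar coupling in Brans--Dicke theory with $\omega\ge0$.

\section{Background, spectra, and attractor matching}
\label{sec:match}

This section expands the solutions and the spectra in $x$, keeping $g$ and $H/m$ exact. The expansions are asymptotic as $x\to0$ for a fixed model.

\subsection{Background on the attractor}

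At $x=0$, the point $\psi=\psi_\infty$, $\dot\varphi=\dot\psi=0$ is an equilibrium. Near it, \eqref{fried} determines $H$ smoothly. When $\dot H$ is eliminated with \eqref{ray}, the coefficient of $\ddot\psi$ in \eqref{psieq} becomes $Z$ at the equilibrium, which is invertible. Together with $\dot x=-ax\dot\varphi$, we therefore have a smooth autonomous system for $(x,\dot\varphi,\psi,\dot\psi)$. Its linearization is
\begin{equation}
\dot x=0,\qquad \ddot\varphi+3H\dot\varphi=aU_{,x}x,\qquad
Z(\delta\ddot\psi+3H\delta\dot\psi)+\M\,\delta\psi=-U_{,x}(\ell+2g)\,x .
\end{equation}
One eigenvalue vanishes, and all others have negative real part because $Z$ and $\M$ are positive. By the centre manifold theorem \cite{Carr}, there is an invariant curve, parametrized by $x$, that attracts nearby solutions exponentially and has a unique Taylor expansion.

On this curve $\dot\varphi=\order(x)$ and $\dot x=\order(x^2)$. The time derivative of any smooth function of $x$ is therefore $\order(x^2)$. The background equations give
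\begin{equation}
\psi=\psi_0+\order(x^2),\qquad 3H^2=U+\order(x^2),\qquad \ddot\varphi=-a\dot\varphi^2+\order(x^3).
\end{equation}
Define on the valley
\begin{equation}
s=\frac{U_{,\varphi}}{U},\qquad Y=\frac1{as},\qquad A=\frac{2UU_{,xx}}{U_{,x}^2}.
\end{equation}
Here $Y^{-1}=\order(x)$, and $A$ is the plateau coefficient with the moduli frozen. For $U\propto1-2x+A_Gx^2$ it equals $A_G$ at $x=0$. Equation \eqref{phieq} becomes
\begin{equation}
-\frac{\dot\varphi}{H}=s\Big[1-\frac1{3Y}+\order(Y^{-2})\Big].
\label{drift}
\end{equation}

The definition of $A$ gives $U_{,\varphi\varphi}/U=-as+\frac12As^2$. Equation \eqref{slope} gives $U_{,i}\psi_0'^i/U=(\nu-1)s$ and $U_{,\varphi i}\psi_0'^i/U=-B_0s^2$. Since $B_0+\nu=1+B_1$, the total derivatives along the valley are exactly
\begin{equation}
\frac{\dd\ln U}{\dd\varphi}=\nu s,\qquad
\frac{\dd s}{\dd\varphi}=-as-\frac23\gamma s^2,\qquad
\gamma\equiv\frac32(1+B_1)-\frac34A .
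\label{flow}
\end{equation}
With $\dd N=-H\dd t$, equations \eqref{drift} and \eqref{flow} yield
\begin{equation}
\frac{\dd Y}{\dd N}=1+\frac{\gamma-\frac13}{Y}+\order(Y^{-2}),\qquad
\epsilon_H\equiv-\frac{\dot H}{H^2}=\frac{3\nu}{4Y^2}+\order(Y^{-3}).
\label{Yflow}
\end{equation}
Similarly, $8H\dot f=(\nu-1)s^2+\order(x^3)$. The weak-threshold condition $|H\dot f|\ll1$ is therefore a consequence of \eqref{response}, even for large $g$.

\subsection{Spectra and the invariant deformation}

In the quadratic action \eqref{Kohaction}, the scalaron fluctuation $Q^\varphi$ couples to the lapse and to the moduli only through $\dot\varphi$, $U_{,\varphi}$ and $U_{,\varphi i}$. Each of these is $\order(x)$. At $x=0$ the action is that of a massless field plus \eqref{L2}, so there are no ghost or gradient instabilities at small $x$.

In the Bunch--Davies state, the mixing affects $\langle Q^\varphi Q^\varphi\rangle$ only at second order, that is, at relative order $x^2$. The massive modes decay exponentially after horizon exit. What remains is the adiabatic mode, on which $\zeta=-HQ^\varphi/\dot\varphi$ is conserved. Through relative order $x$, therefore, $Q^\varphi$ is a free field of squared mass $U_{,\varphi\varphi}\simeq-3H^2/Y$, and the Stewart--Lyth result \cite{SL} applies. The tensor kinetic and gradient terms carry the factors $1-8H\dot f$ and $1-8\ddot f$ \cite{Koh}, both of which are $1+\order(x^2)$. At $k=\sa H$,
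\begin{equation}
P_\zeta=\frac{H^4}{4\pi^2\dot\varphi^2}\Big[1+\frac{c_1}{Y}+\order(Y^{-2})\Big],\qquad
P_T=\frac{2H^2}{\pi^2}\big[1+\order(Y^{-2})\big],
\end{equation}
with $c_1=2(2-\ln2-\gamma_{\rm E})$. The remainders, which include the sound-speed effect found in \cite{Koh}, are series in the value of $x$ at horizon exit. Each derivative with respect to $\ln k$ raises their order by one.

Put $z=\sqrt{r/12}$, where $r=P_T/P_\zeta$. By \eqref{drift}, $1/z=Y+\frac12c_1+\frac13+\order(Y^{-1})$. The constant drops out on differentiation, and \eqref{Yflow} gives
\begin{equation}
\frac{\dd z}{\dd\ln k}=z^2+\Big(\gamma-\frac13\Big)z^3+\order(z^4),\qquad n_T=-\frac32\nu z^2+\order(z^3).
\label{zflow}
\end{equation}
We now use the identity $n_s-1=n_T-2\,\dd\ln z/\dd\ln k$, and define $\kappa_G\equiv3-2\gamma-\frac32\nu$. Since $B_{3/2}=B_1+\frac12(\nu-1)$, this is
\begin{equation}
\boxed{\;\kappa_G=\frac32(A-1)-3B_{3/2},\;}
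\label{kappa}
\end{equation}
and the observables obey
\begin{equation}
\boxed{\;
\begin{aligned}
n_s&=1-2z+\Big(\kappa_G-\frac73\Big)z^2+\order(z^3),\\
\alpha_s&=-2z^2+\Big(3\kappa_G-7+\frac32\nu\Big)z^3+\order(z^4),\\
-8n_T/r&=\nu+\order(z).
\end{aligned}\;}
\label{obs}
\end{equation}
Here $\kappa_G$ and $\nu$ are evaluated at $x=0$. These relations do not depend on reheating or on how inflation ends. For $\kappa_G=0$ and $\nu=1$ they reproduce the Starobinsky expansions \cite{BG}
\[
r=3\delta^2-\tfrac72\delta^3+\cdots,\qquad \alpha_s=-\tfrac12\delta^2-\tfrac5{48}\delta^3+\cdots,\qquad \delta=1-n_s .
\]

Eliminating $N$ from \eqref{oldmap} also gives a shift $\kappa_Gz^2$ of the tilt at fixed $r$. So \eqref{kappa} is the parameter that labels the benchmarks of \cite{Guleryuz}. That work proposes to extract it as $\frac32(A_G-1)$ from a fit to $U(\varphi,\psi_0(\varphi))$. The fit agrees with \eqref{kappa} for constant $f$, but not in general. By \eqref{flow}, the fitted function has slope $\nu U_{,\varphi}$, whereas the force on the scalaron is $U_{,\varphi}$. Section~\ref{sec:X24} gives an example in which the fit has the wrong sign.

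Equations \eqref{response} and \eqref{Lsimple} give $B_{3/2}\ge-H^2/(8m^2)$ for every $\ell$ and $g$. Hence, for an arbitrary potential obeying (i) and (ii),
\begin{equation}
\kappa_G\le\frac32(A-1)+\frac38\frac{H^2}{m^2}.
\label{general}
\end{equation}
At this order and at given $r$, the motion of the moduli can raise $n_s$ above its frozen-moduli value by at most $rH^2/(32m^2)$.

\subsection{The map at fixed e-fold number}

Integrating \eqref{Yflow} gives
\begin{equation}
\frac1z=N+\Big(\gamma-\frac13\Big)\ln N+C+\order\Big(\frac{\ln N}{N}\Big),
\end{equation}
where $C$ depends on the whole trajectory down to the end of inflation. Such logarithms are a known feature of plateau models \cite{Roest}. Here their coefficient depends on the deformation. Put $\hat\kappa=\kappa_G+\frac32(\nu-1)$, so that $\gamma=\frac34-\frac12\hat\kappa$. Subtracting the Starobinsky values at the same $N$, we obtain
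\begin{equation}
\boxed{\;\Delta n_s=\frac{-\hat\kappa\ln N+\kappa_G+2\Delta C}{N^2},\qquad
\frac{\Delta r}{r}=\frac{\hat\kappa\ln N-2\Delta C}{N},\;}
\label{newmap}
\end{equation}
up to terms smaller by a factor $\order(\ln^2N/N)$.

The derivation of \eqref{oldmap} drops the $\ln N/N^2$ term of $x(N)$, which does not cancel in this subtraction. In the regime $\nu\simeq1$ assumed there, a positive $\kappa_G$ lowers the tilt and raises $r$ at large $N$. The map \eqref{oldmap} holds at a chosen $N$ only if $2\Delta C=\kappa_G(1+\ln N)$. This is a separate condition on the late part of the trajectory.

\section{Attainable range of the deformation}
\label{sec:range}

This section computes the remaining quantity $A$ when the moduli determine the scalaron mass and carry their own potential, and derives the optimal bounds.

\subsection{Closed-form matching}

Take
\begin{equation}
U=h(\psi)V(\varphi)+w(\psi),\qquad V=V_0(1-x)^2,\qquad h>0 .
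\label{class}
\end{equation}
Then $\ell=\nabla\ln h$ and $A=1+w/(hV)$. The functions $h$, $w$, $f$ and $G_{ij}$ are arbitrary, subject to one further assumption, which expresses that the moduli stay stabilized:
\begin{enumerate}
\item[(iii)] the valley continues smoothly, with $\M>0$, over $0\le V\le V_0$. It has $U>0$ for $V>0$, and it ends at $V=0$ in a Minkowski vacuum, $w=0$.
\end{enumerate}
Along the valley, \eqref{slope} and \eqref{valley} read
\[
\frac{\dd\psi_0}{\dd V}=-h\M^{-1}(\ell+2g),\qquad w_{,i}=-hV\ell_i-Ug_i .
\]
Therefore
\begin{equation}
\frac{\dd}{\dd V}\frac wh=\frac{w_{,i}-w\ell_i}{h}\,\frac{\dd\psi_0^i}{\dd V}
=-\frac Uh(\ell+g)\cdot\frac{\dd\psi_0}{\dd V}=B_1 .
\end{equation}
Integration from the vacuum shows that $A-1$ is an average of $B_1$:
\begin{equation}
A(V)-1=\frac1V\int_0^VB_1\,\dd V' .
\label{Aavg}
\end{equation}
Substituting into \eqref{kappa} completes the matching:
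\begin{equation}
\boxed{\;\kappa_G=\frac{3}{2V_0}\int_0^{V_0}B_1\,\dd V-3B_{3/2}(V_0).\;}
\label{closed}
\end{equation}
This formula is exact in the threshold, in the direct coupling and in the masses.

\subsection{Sharp bounds}

Suppose that $H^2/m^2\le\mu$ and $|\nabla\ln h|\le L$ along the valley. Applying \eqref{response} to both terms of \eqref{closed} gives
\begin{equation}
\boxed{\;\kappa_-\le\kappa_G\le\kappa_+,\qquad
\kappa_\pm=\frac92\mu\Big[\Lambda_1^\pm(L)-2\Lambda_{3/2}^\mp(L)\Big].\;}
\label{sharp}
\end{equation}
Conversely, for $0<\mu<2$, Appendix~\ref{app:sharp} constructs a one-modulus model for every value strictly between $\kappa_-$ and $\kappa_+$. The bounds cannot be improved, and additional moduli do not enlarge the range.

For moduli that interact with the scalaron only through gravity, $L=0$ and
\begin{equation}
-18\mu\le\kappa_G\le6\mu,\qquad 1\le\nu\le1+4\mu .
\end{equation}
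For general $L$, inserting \eqref{Lsimple} into \eqref{sharp} gives \eqref{introbound}. With constant $f$ one has $0\le B_c\le3\mu L^2$, and the range has endpoints $-9\mu L^2$ and $\frac92\mu L^2$. An arbitrary threshold therefore moves the upper endpoint by at most $57\mu/8$ and the lower one by at most $153\mu/8$.

\section{Phenomenology and threshold benchmarks}
\label{sec:pheno}

This section compares the class \eqref{class} with the targets of \cite{Guleryuz}. All numbers are direct evaluations of the displayed formulae.

\subsection{The target range and the tilt at \boldmath$N=55$}

For couplings of at most gravitational strength, $L\le1$, the value $\kappa_G=7$ requires a mode with $m\le1.25H$ somewhere on the valley (Table~\ref{tab}). The target range is thus incompatible with heavy moduli. Larger direct couplings can reach it, but then the threshold plays little part. For $\mu=0.1$, the value $\kappa_G=14$ requires $L>5.4$, and it is attainable with no threshold at all once $L\ge5.6$.

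Because \eqref{newmap} contains $\Delta C$, a bound on $\kappa_G$ alone does not limit the tilt at fixed $N$. However, \eqref{response} and \eqref{Aavg} hold along the entire valley. We can use them in the first-order slow-roll approximation, assuming that the valley has no sharp features. In that approximation $\dd\varphi/\dd N=s$ and $P_\zeta=U/(12\pi^2s^2)$, so \eqref{flow} gives
\begin{equation}
n_s=1-\frac2Y+\frac{\kappa(\varphi)-3}{Y^2},\qquad
\frac{\dd Y}{\dd N}=1+\frac\gamma Y,\qquad Y_{\rm end}=\frac{\sqrt{3\nu}}{2}.
\end{equation}
Here $\kappa(\varphi)$ is the right side of \eqref{kappa} at finite $\varphi$. At every point,
\begin{equation}
\kappa(\varphi)\le\kappa_+,\qquad
\gamma\le\bar\gamma\equiv\frac34+\frac94\mu\,(2\Lambda_1^+-\Lambda_1^-).
\end{equation}
Also $Y_{\rm end}\le\bar Y_e$, where $\bar Y_e$ uses the largest $\nu$ allowed by \eqref{response}. Comparison with the equation for constant $\bar\gamma$ gives $Y(N)\le\bar Y$. For $\kappa_+\le3$ it follows that
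\begin{equation}
n_s\le1-\frac2{\bar Y}+\frac{\kappa_+-3}{\bar Y^2},\qquad
\bar Y=N+\bar Y_e+\bar\gamma\ln\frac{\bar Y+\bar\gamma}{\bar Y_e+\bar\gamma}.
\label{nsbound}
\end{equation}

\begin{table}[htb]
\centering
\caption{Bounds valid for every threshold function. The fourth column is the value below which $m/H$ must fall somewhere on the valley to allow $\kappa_G=7$. The last four columns evaluate \eqref{nsbound} for $m^2\ge10H^2$ and $N=55$. In the same approximation the Starobinsky tilt is $0.9650$.}
\label{tab}
\begin{tabular}{cccccccc}
\toprule
$L$&$\kappa_-/\mu$&$\kappa_+/\mu$&$m/H$&$\bar\gamma$&$\bar Y_e$&$\bar Y$&bound on $n_s$\\
\midrule
0&$-18$&$6$&0.93&1.35&1.02&60.4&0.9663\\
1&$-27.4$&$10.9$&1.25&1.85&1.04&61.8&0.9672\\
2&$-54.8$&$24.8$&1.88&3.23&1.07&65.0&0.9692\\
\bottomrule
\end{tabular}
\end{table}

For $L\le1$ and $m^2\ge10H^2$, the tilt stays below all four target values of \cite{Guleryuz}, which run from $0.9682$ to $0.9748$. Unlike \eqref{sharp}, the bound \eqref{nsbound} is not optimal, and it inherits the usual slow-roll error near the end of inflation. A change of one e-fold moves it by about $6\times10^{-4}$.

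\subsection{The Calabi--Yau response coefficient}
\label{sec:X24}

Consider one canonical modulus with $h=e^{\ell\psi}$, $w=\frac12m_0^2\psi^2$ and $f=f_1\psi$. At leading order in $H^2/m_0^2$ we may set $U=V$ and $\M=m_0^2$ in \eqref{Bdef}, and the threshold strength grows linearly with $V$. With $H$ and $g=8H^2f_1$ evaluated on the plateau, \eqref{closed} gives
\begin{equation}
\kappa_G\simeq-\frac94\,\frac{H^2}{m_0^2}\,\big(3\ell^2+12\ell g+11g^2\big).
\label{weak}
\end{equation}

Write $f_1=\xi\,\mathcal T$, where $\mathcal T=\chi(K_6)/24$ is the topological weight of \cite{Guleryuz} and $\xi$ contains the continuous threshold data. The coefficient of the term linear in $\mathcal T$, left undetermined there, is
\begin{equation}
\mathcal C_{\rm eff}\simeq-216\,\ell\,\xi\,\frac{H^4}{m_0^2}\simeq-9\times10^{-9}\,\ell\,\xi\,\frac{H^2}{m_0^2},
\end{equation}
where we used $H^2\simeq4.1\times10^{-11}$. The $X_{24}(1,1,2,8,12)$ benchmark needs $\mathcal C_{\rm eff}=-0.70$. Order-one data miss this by more than eight orders of magnitude, and \eqref{sharp} shows that increasing $\xi$ cannot close the gap.

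For $\ell=0$ the linear response vanishes, and $\kappa_G\simeq-\frac{99}4g^2H^2/m_0^2$. In this case
\[
U(\varphi,\psi_0)\propto(1-x)^2+\frac{3g^2H^2}{2m_0^2}(1-x)^8 .
\]
A fit to this function would instead give $+\frac{189}4g^2H^2/m_0^2$. The Gauss--Bonnet force omitted by the fit is of the same order as the effect being computed.

\section{Conclusions and outlook}
\label{sec:concl}

We have matched stabilized Gauss--Bonnet thresholds to the Starobinsky observables without expanding in the coupling. Equations \eqref{kappa} and \eqref{obs} apply to any potential with a stable plateau. For moduli that set the scalaron mass, the deformation is \eqref{closed}, and its attainable range is \eqref{sharp}. In this class, the threshold can widen the range only by
\begin{equation}
\order(H^2/m^2),
\end{equation}
whatever the topology or the normalization of the coupling. The target $\kappa_G\simeq7$--$17$ requires either a mode with mass of order $H$ or below, or a direct coupling with $L^2\gtrsim m^2/H^2$.

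Single-field Gauss--Bonnet models are not excluded by these results, but their origin is constrained. A Gauss--Bonnet force comparable to the potential force means $|\nu-1|\sim1$. By \eqref{response}, a heavy modulus can supply it only if $|\ell|\gtrsim m^2/H^2$. This holds for any potential.

Our analysis is at tree level and concerns the Einstein-frame action \eqref{action}. It does not cover a threshold coupled to the Jordan-frame metric, a moduli metric that depends on $\varphi$, or valleys that are not smooth in $x$. For potentials outside the class \eqref{class}, equation \eqref{general} bounds the response of the moduli but leaves the frozen coefficient $A$ free. These are the places in which a heavy-modulus explanation of a larger tilt could still be sought.

\appendix

\section{Quadratic action}
\label{app:quad}

Let $\phi^I=(\varphi,\psi^i)$, with flat-gauge fluctuations $Q^I$, and put $q=f_{,i}Q^i$. We use Eqs.~(3.6)--(3.15) of \cite{Koh}, with $\lambda=-1$ in the notation of that paper. The shift is a Lagrange multiplier that fixes the lapse perturbation,
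\begin{equation}
\alpha=\frac{\dot\phi\cdot Q-8H^2(\dot q-Hq)}{2H(1-12H\dot f)} .
\end{equation}
The remaining Lagrangian is
\begin{align}
\frac{\mathcal L_2}{\sa^3}={}&\frac12|D_tQ|^2-\frac{|\nabla Q|^2}{2\sa^2}-\frac12\big(U_{;IJ}+\GB f_{;IJ}-\mathcal R_{IJ}\big)Q^IQ^J
-\Big(3H^2-\frac12|\dot\phi|^2-48H^3\dot f\Big)\alpha^2\nonumber\\
&-\alpha\Big[\dot\phi\cdot D_tQ+U_{,I}Q^I+24H^3\dot q-\frac{8H^2}{\sa^2}\nabla^2q\Big],
\label{Kohaction}
\end{align}
where $\mathcal R_{IJ}$ is the field-space Riemann tensor contracted twice with $\dot\psi$.

On the solution \eqref{valley}, with $\varphi$ fixed, set $p=g_iQ^i=8H^2q$. Then
\[
\GB=24H^4,\qquad U_{,i}Q^i=-3H^2p,\qquad \alpha=-\frac{\dot p-Hp}{2H}.
\]
The terms containing $\alpha$ reduce to
\begin{equation}
\frac34(\dot p-Hp)^2+\frac{\nabla(\dot p-Hp)\cdot\nabla p}{2H\sa^2}
\;\doteq\;\frac34\Big(\dot p^2-\frac{(\nabla p)^2}{\sa^2}\Big)+3H^2p^2,
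\end{equation}
where $\doteq$ denotes integration by parts with measure $\sa^3$. Adding the other terms gives \eqref{L2}, with $\M$ as in \eqref{Mdef}.

\section{Models that fill the allowed range}
\label{app:sharp}

Fix $L\ge0$ and $0<\mu<2$. We prescribe data along the valley and reconstruct a model with one canonical modulus.

Call a triple $(\tau,\ell,g)$ admissible if
\begin{equation}
\tau>0,\qquad|\ell|\le L,\qquad\ell+2g>0,\qquad \tau\big(1+\tfrac32g^2\big)\le3\mu .
\end{equation}
Choose smooth admissible functions of $V\in(0,V_0]$. On a short initial interval, take them from the reference model $h=1$, $w=\frac12\psi^2$, $f=\psi$, with $\tau=U/\M$. These are admissible for small $V$. Define
\begin{equation}
b_c=\tau(\ell+cg)(\ell+2g),\qquad A=1+\frac1V\int_0^Vb_1\,\dd V' .
\end{equation}
Since $b_1\ge-\tau g^2/4\ge-\mu/2$, we have $A>0$. Continue the reference model by
\begin{equation}
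\psi_V=-\frac{\tau(\ell+2g)}{VA},\qquad(\ln h)_V=\ell\psi_V,\qquad w=hV(A-1),\qquad f_V=\frac{3g\,\psi_V}{8hVA},
\end{equation}
where the subscript denotes $\dd/\dd V$. The function $\psi(V)$ is strictly monotonic. Hence $h$, $w$ and $f$ are smooth functions of $\psi$, and they can be extended smoothly past the endpoint.

To verify the construction, note that $U=hVA$ and $w_V=hb_1+w\ell\psi_V$. Thus
\[
U_{,\psi}\psi_V=hb_1+U\ell\psi_V=-Ug\psi_V ,
\]
which is the valley equation. Comparing $\psi_V$ with \eqref{slope} gives $\M=U/\tau>0$. It follows that $B_c=b_c$ and $H^2/m^2=\tau(1+\frac32g^2)/3\le\mu$, as required.

It remains to choose the data. With $Z=1+\frac32g^2$ and the unit vector $e=(1,\sqrt{3/2}\,g)/\sqrt Z$,
\begin{equation}
b_c=\tau Z\,(e\cdot v_c)(e\cdot v_2).
\end{equation}
For $|\ell|=L$, the extremes of $(e\cdot v_c)(e\cdot v_2)$ over unit vectors are $\Lambda_c^\pm(L)$. As $g$ varies, $\pm e$ covers all directions but one. The product is even under $(\ell,g)\to(-\ell,-g)$, so the condition $\ell+2g>0$ does not change its supremum or infimum. Admissible triples therefore bring $b_c$ arbitrarily close to either of $3\mu\Lambda_c^\pm$.

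Any two admissible triples can be joined by lowering $\tau$, moving $(\ell,g)$ along a segment, and raising $\tau$ again. The functions $b_c$ stay bounded on such paths. We may thus hold a triple that nearly extremizes $b_1$ on all but an arbitrarily small part of $[0,V_0]$, and pass to one that nearly extremizes $b_{3/2}$, in the opposite sense, at $V_0$. By \eqref{closed}, $\kappa_G$ then comes arbitrarily close to $\kappa_+$ or to $\kappa_-$.

Finally, \eqref{closed} is linear in $\tau$, and the initial interval contributes arbitrarily little. Scaling $\tau$ down outside that interval gives every nonzero intermediate value. The value zero is attained with constant $h$ and $f$. The same argument with $g\equiv0$, and the reference model $h=e^{L\psi}$, $w=\frac12\psi^2$, $f=0$, gives the range for constant $f$. These models are tuned effective theories, and we do not claim that they descend from compactifications.

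\end{document}
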